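\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\title{Lattice gauge theory and periods on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group and $K$ the Kan group of a finite
CW-complex $Y$ with one vertex. A theorem of Huebschmann exhibits explicit
forms which freely generate the equivariant cohomology of every component of
the realization of $\Hom(K,G)$, and thus of $\Map^o(Y,BG)$. We give a short
proof by integrating these forms over spheres. A five lemma shows that their
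periods map each homotopy group onto a lattice, with finite kernel, and the
Leray--Hirsch theorem converts this into the assertion about cohomology.
Localization, nilpotent spaces, minimal models and Thom's theorem on function
spaces are not used, and the forms need not be identified with slant products.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact connected Lie group, $Y$ a finite CW-complex with one
vertex, and $K$ the Kan group of $Y$ \cite{Kan}. {\sc Huebschmann} showed in
\cite{H1} that the realization $X$ of the cosimplicial manifold $\Hom(K,G)$ is
a model for the space $\Map^o(Y,BG)$ of based maps. In \cite{H2} he attached
an equivariant form $I\langle\Omega_Q,c\rangle$ on $X$ to each invariant
polynomial $Q$ and each cycle $c$ on the nerve of $K$. The main result of that
paper, Theorem 7.1, says that these forms and the invariant polynomials
provide free generators for the equivariant cohomology of each component.
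Our purpose is to give a simple and complete proof. The statement is
Theorem \ref{main} below.

The idea is to carry out the induction over the cells of $Y$ on the
\emph{periods of the forms on spheres}. By Stokes' theorem, integration of the
forms is a chain map from the chains of $X$ to a sum of shifted copies of a
complex computing the cohomology of $Y$. When a cell is attached, this map
sends the homotopy sequence of the resulting fibration to the cohomology
sequence of the pair. On the fibre it gives the periods of the primitive forms
of $G$, which are classical. So a five lemma applies, and the periods detect
the homotopy groups of $X$ up to finite groups. Classes with this property are
free generators of the cohomology on \emph{any} path connected space. This
argument occupies Sections 3 and 4. Sections 1 and 2 describe the space and
the forms which occur in the statement, and prove the facts about them that we
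need. No result of \cite{H1} or \cite{H2} is assumed.

\smallskip
We now compare this with earlier work. The proof indicated in \cite{H2}, with
details left to the reader, is an induction on cohomology algebras modelled on
{\sc Donaldson} and {\sc Kronheimer} \cite[\S5.1]{DK}. In general such an
induction meets disconnected fibres and, when the cellular boundary is not
zero, spectral sequences which do not collapse. The shortest complete route
known to us extends that of {\sc Atiyah} and {\sc Bott} \cite[\S2]{AB}. One
splits the rationalization of $BG$ into Eilenberg--Mac\,Lane spaces, uses the
theorems of {\sc Hilton}, {\sc Mislin} and {\sc Roitberg} \cite{HMR} that the
components of a function space are nilpotent and can be localized in the
target, and applies {\sc Thom's} description \cite{Thom} of the maps into an
Eilenberg--Mac\,Lane space. For the rational homotopy of gauge groups see
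\cite{FO} and \cite[\S5]{KSS}, and for a treatment of four-manifolds by
minimal models see \cite{Te}. That route produces slant products of universal
classes, and to reach Huebschmann's theorem one must still show that his forms
represent them. The present proof omits all of these steps. It uses the same
classical facts about $G$ and $K(\Z,n)$, and its only evaluation of a period
is that of a closed form of $G$ on a sphere.

Several ingredients are old. Homotopy groups of function spaces were computed
cell by cell by {\sc Federer} \cite{Fe}, and such an induction also underlies
\cite{HMR}. Lemma \ref{free} is a version of the argument of {\sc Cartan} and
{\sc Serre} \cite{CS} for $H$-spaces. The fibration \eqref{fib}, Proposition
\ref{maps}, Lemma \ref{chains} and formula \eqref{stokes} are due to
Huebschmann, and our verifications are close to his. What we have not found
elsewhere is the use of the forms themselves as the comparison map in the
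induction.

\smallskip
Homology and cohomology are singular, with real coefficients, and
$H_G^*(Z)=H^*(EG\times_GZ)$. Section 5 adds that de Rham theory gives the same
answer. Free algebras are free graded commutative algebras. Mapping spaces are
formed among compactly generated spaces.

\section{The realization}

We recall from \cite{Kan} that $K$ has one \emph{generator} $x\in K_q$ for
each $(q+1)$-cell of $Y$, that $d_jx=e$ for $j<q$, and that each $K_q$ is free
on the generators and their degeneracies lying in degree $q$. The realization
$BK$ of the nerve $NK$ is homotopy equivalent to $Y$. The normalized chain
complex of the abelianization $K^{\rm ab}$, with degrees raised by one, is the
reduced cellular chain complex of $Y$.

A point $\phi$ of $X=X(K)=|\Hom(K,G)|$ assigns to each $y\in K_q$ a continuous
map $\phi(y)\colon\Delta_q\to G$, compatibly with products, faces and
degeneracies. The topology is that of uniform convergence on the generators,
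and $G$ acts by conjugation. A map from a manifold $W$, possibly with corners,
to $X$ is a \emph{plot} \cite{Chen} if all the adjoint maps
$W\times\Delta_q\to G$ are smooth. This defines smooth points and smooth
singular simplices; the smooth points make up the smooth realization of
\cite{H2}. A \emph{form} on $X$ assigns to each plot a form on its domain,
naturally in $W$.

Let $x$ be a generator of the highest degree $q$, let $K'$ be the simplicial
subgroup generated by the others, and put $X'=X(K')$. To extend $\phi\in X'$
to $K$ is to choose a map $\phi(x)\colon\Delta_q\to G$ with prescribed
boundary value $b_x(\phi)$, equal to $\phi(d_jx)$ on the $j$-th face. Hence
restriction
\begin{equation}\label{fib}
p\colon X\longrightarrow X'
\end{equation}
is a fibration, pulled back from
$\Map(\Delta_q,G)\to\Map(\partial\Delta_q,G)$. The group $L$ of maps
$(\Delta_q,\partial\Delta_q)\to(G,e)$ acts on $X$ by multiplying $\phi(x)$ on
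the left, and this identifies $L$ with the fibre $F$ through any given
$\phi\in X$. Thus $\pi_nF=\pi_{n+q}G$ for $n\ge0$. As for any principal
fibration, the boundary map $\pi_1X'\to\pi_0F$ is a homomorphism.

\begin{lemma}\label{smooth}
The space $X$ is a retract of an open subset $U$ of a Banach space
$\prod_x C(\Delta_{|x|},\R^N)$, by a retraction which preserves plots.
Consequently $X$ is locally path connected, and smooth singular chains compute
the homology of $X$ and of the fibre $F$ through a smooth point.
\end{lemma}

\begin{proof}
Let $a_{i,J}$ be the affine self-map of $\Delta_q$ which sends the vertices in
$J$ to the vertex $i$ and fixes the others. For
$f\colon\partial\Delta_q\to\R^N$ put, in barycentric coordinates,
\[
Tf=\sum_{i=0}^q t_i\sum_{J\ne\emptyset,\ i\notin J}(-1)^{|J|+1}f\circ a_{i,J}.
\]
On the face $t_j=0$ the terms of the inner sum for $i\neq j$ cancel in pairs,
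except for $J=\{j\}$. So $Tf$ extends $f$. Embed $G$ in $\R^N$, with tubular
retraction $\nu$. Given a family $\psi=(\psi_x)$, define $\phi$ on the
generators, in order of increasing degree, by
\[
\phi(x)=\nu\circ\bigl(\psi_x+T(b_x(\phi)-\psi_x|_{\partial\Delta_{|x|}})\bigr).
\]
This is defined on an open set $U\supset X$ and is the required retraction.

On a non-empty convex open set, both the smooth and the continuous singular
complex have the homology of a point. By Mayer--Vietoris and passage to
increasing unions, their homologies agree on $U$, and hence on its retract
$X$. Finally, $F\cong L$, and $L$ is the space $X$ belonging to a sphere.
\end{proof}

In particular every component contains a smooth point. Each $\phi\in X$
induces a based map $B\phi\colon BK\to BG=|NG|$.

\begin{proposition}\label{maps}
The $G$-map $X(K)\to\Map^o(BK,BG)\simeq\Map^o(Y,BG)$, $\phi\mapsto B\phi$, is
a weak homotopy equivalence.
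\end{proposition}

\begin{proof}
We use induction on the highest degree $q$ and then on the number of
generators. For $q=0$ the space $BK$ is equivalent to a wedge of circles, and
we have a power of the standard equivalence $G\to\Omega BG$. For $q\ge1$ we
have $K=K'*_SD$. Here $D$ is the Kan group of a $(q+1)$-ball, with two
generators mapping to $x$ and $d_qx$, and $S\subset D$ is that of its
boundary. In each simplicial degree, $D$ and $K$ arise from $S$ and $K'$ by
free product with the same free group. The nerve of a free product is
equivalent to the wedge of the nerves. So $NK'\cup_{NS}ND\to NK$ is an
equivalence in each degree, and hence after realization. Both functors
therefore take $K$ to the homotopy pullback of their values on $K'$, $S$ and
$D$. The assertion holds for $K'$ and $S$ by induction, and for $D$ both
spaces are contractible.
\end{proof}

\section{Chains and forms}

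Let $C(K)$ be the reduced normalized real chain complex of $NK$. It is spanned
by the symbols $c=[y_1|\dots|y_k]$ with $k\ge1$ and $y_j\in K_q$, of degree
$|c|=k+q$, modulo those which are degenerate in either direction. The
differential is $\partial=\partial_\natural+(-1)^k\partial_\sharp$, where
$\partial_\natural$ is the bar differential and $\partial_\sharp$ is the
alternating sum of the faces of $K$.

\begin{lemma}\label{chains}
Sending $[y]$ to the class of $y$ in $K^{\rm ab}$, and longer symbols to zero,
identifies $H_*C(K)$ with $\widetilde H_*(Y)$. The homology of $C(K)/C(K')$ is
one-dimensional, spanned by the class of $[x]$ in degree $q+1$.
\end{lemma}

\begin{proof}
The reduced homology of a free group is its abelianization, placed in degree
one. So the map is a homology isomorphism for $\partial_\natural$ in each
simplicial degree, and hence for the total differential. The same holds for
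$K'$, and the two cellular complexes differ by the single basis element $x$.
\end{proof}

Let $Q_1,\dots,Q_\ell$ be homogeneous free generators, of degrees
$r_1,\dots,r_\ell$, of the algebra of invariant polynomials on the Lie algebra
$\g$; thus $H^*(BG)=\R[Q_1,\dots,Q_\ell]$. The equivariant Bott--Shulman form
$\Omega_{Q_i}$ \cite{Bott,BSS,Je} has components $\Omega_i^k$, $k\geq 1$, of
degree $2r_i-k$ in the Cartan complex of $G^k$. They pull back to zero under
the degeneracies of $NG$ and satisfy
\[
d_G\Omega_i^1=0,\qquad d_G\Omega_i^k=(-1)^k\delta\Omega_i^{k-1}\quad(k\ge2).
\]
Here $d_G$ is the Cartan differential and $\delta$ is the alternating sum of
the pullbacks by the faces of $NG$. The \emph{ordinary part} of an equivariant
form is its value at $0\in\g$. That of $\Omega_i^1$ is a closed
$(2r_i-1)$-form $\lambda_i$ on $G$ which transgresses to $Q_i$, so that
$H^*(G)$ is the exterior algebra on the $\lambda_i$ \cite{Bo}. The theorems of
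Serre and Cartan--Serre \cite{Se,CS}, see also \cite[Appendix]{MM}, give the
following for each $m\geq1$:
\begin{equation}\label{classical}
\begin{gathered}
\text{$\pi_mG$ is finitely generated, and the periods of the}\\
\text{$\lambda_i$ of degree $m$ form a basis of $\Hom(\pi_mG,\R)$.}
\end{gathered}
\end{equation}

For $c=[y_1|\dots|y_k]$ with $y_j\in K_q$, let
$e_c\colon\Delta_q\times X\to G^k$ send $(t,\phi)$ to
$(\phi(y_j)(t))_j$, and put
\[
\omega_i(c)=(-1)^q\int_{\Delta_q}e_c^*\Omega_i^k .
\]
This vanishes on degenerate symbols and extends linearly to $C(K)$. It is the
equivariant form $I\langle\Omega_{Q_i},c\rangle$ of \cite{H2}, of degree
$2r_i-|c|$, with the signs fixed as follows: the simplex is the first factor,
so that Stokes' formula reads
$(-1)^qd_G\int_{\Delta_q}=\int_{\Delta_q}d_G-\int_{\partial\Delta_q}$. Hence
\begin{equation}\label{stokes}
d_G\,\omega_i(c)=(-1)^{k+q}\omega_i(\partial_\natural c)
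+(-1)^q\omega_i(\partial_\sharp c)=(-1)^{|c|}\omega_i(\partial c).
\end{equation}

A closed equivariant form on $X$ has a class in $H_G^*(X)$, defined in the
usual way. A connection on a finite dimensional approximation $E$ of $EG$
turns it into a closed form on $E\times_GX$ by Cartan's formula \cite{GS}, and
one integrates over smooth simplices. These suffice, by the argument of Lemma
\ref{smooth} and local triviality. The class restricts on the fibre $X$ to
that of the ordinary part, and the class of $Q_i$ is the one pulled back from
$BG$.

\section{Periods}

Call a homomorphism from a group to a finite dimensional real vector space a
\emph{lattice map} if its kernel is finite and its image is a lattice of full
rank. Equivalently, bounded sets have finite preimages, and all vectors lie
within a fixed distance of the image. The group need not be abelian.

\begin{lemma}\label{five}
Consider a commutative diagram of homomorphisms
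\[
\begin{CD}
A_1@>f>>A_2@>f>>A_3@>f>>A_4@>f>>A_5\\
@VhVV @VhVV @VhVV @VhVV @VhVV\\
V_1@>g>>V_2@>g>>V_3@>g>>V_4@>g>>V_5
\end{CD}
\]
with exact rows, the lower one consisting of finite dimensional vector spaces
and linear maps. If the four outer vertical arrows are lattice maps, so is the
middle one.
\end{lemma}

\begin{proof}
This is the usual chase, with ``bounded'' in place of ``zero''. Note that a
subset of $V_j$ with bounded image in $V_{j+1}$ lies within bounded distance
of $g(V_{j-1})$.

Let $B\subset A_3$ have $h(B)$ bounded. Then $f(B)$ is finite, so $B$ meets
only finitely many cosets of $f(A_2)$. To show that $B$ is finite we may
therefore assume $B=f(B')$. Now $h(B')$ lies within bounded distance of
$g(V_1)$, hence of $hf(A_1)$. Multiplying the elements of $B'$ by elements of
$f(A_1)$ does not change $B$, and in this way we make $h(B')$ bounded. Then
$B'$ is finite, and so is $B$.

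Next let $v$ range over $V_3$, and choose $a\in A_4$ with $h(a)-g(v)$ bounded
independently of $v$. Then $hf(a)$ is bounded, so $f(a)$ takes finitely many
values. Thus $a=f(b)t$ with $b\in A_3$ and $t$ in a fixed finite set. It
follows that $g(v-h(b))$ is bounded. So $v-h(b)$ lies within bounded distance
of $g(V_2)$, hence of $hf(A_2)$.
\end{proof}

Define a chain complex $V=V(K)$ by
\[
V_n=\bigoplus_{i=1}^\ell\Hom(C_{2r_i-n}(K),\R)\quad(n\in\Z),\qquad
(\partial v)(c)=(-1)^{|c|}v(\partial c).
\]
By Lemma \ref{chains},
\begin{equation}\label{HV}
H_nV=\bigoplus_{i=1}^\ell\Hom(\widetilde H_{2r_i-n}(Y),\R).
\end{equation}
For a smooth $n$-simplex $\sigma$ of $X$ define $\theta(\sigma)\in V_n$ by
integrating ordinary parts:
\[
\theta(\sigma)_i(c)=\int_\sigma\omega_i(c).
\]
By \eqref{stokes}, $\theta$ is a chain map, and it is natural in $K$.
Composing with the Hurewicz map, and using Lemma \ref{smooth}, we obtain the
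\emph{period map} $h\colon\pi_n(X,\phi)\to H_nV$.

\begin{proposition}\label{periods}
For every smooth point $\phi$ and every $n\ge1$, the period map is a lattice
map.
\end{proposition}

\begin{proof}
We use induction on the number of generators. If there are none, $X$ is a
point and $V=0$. Otherwise consider the fibration \eqref{fib}, with fibre $F$
through $\phi$. Let $V'=V(K')$, and let $V''$ be the kernel of the surjection
$V\to V'$. Since $p$ is constant on $F$, the map $\theta$ sends the reduced
smooth chains of $F$ into $V''$; reduced means that in degree zero the
coefficients add up to zero. So $\theta$ maps the reduced homology sequence of
$(X,F)$ to the homology sequence of $0\to V''\to V\to V'\to0$. Precede this by
the Hurewicz maps, which on $\pi_0F$ send $\psi$ to $\psi-\phi$, and use
$\pi_n(X,F)=\pi_nX'$. We obtain a commutative diagram with exact rows
\[
\begin{CD}
\pi_{n+1}X'@>>>\pi_nF@>>>\pi_nX@>>>\pi_nX'@>>>\pi_{n-1}F\\
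@VVV @VVV @VhVV @VVV @VVV\\
H_{n+1}V'@>>>H_nV''@>>>H_nV@>>>H_nV'@>>>H_{n-1}V''.
\end{CD}
\]
By naturality the first and fourth vertical arrows are the period maps of
$K'$. In view of Lemma \ref{five}, it remains to show that
$\pi_mF\to H_mV''$ is a lattice map for all $m\ge0$.

By Lemma \ref{chains}, evaluation on $[x]$ identifies $H_mV''$ with a sum of
copies of $\R$, one for each $\lambda_i$ of degree $m+q$. Let
$\alpha\in\pi_mF=\pi_mL$, represent its Hurewicz image by a reduced smooth
cycle $z$ in $L$, and let $\gamma\colon\Delta_q\times L\to G$ be evaluation.
The image of $\alpha$ has coordinates
\[
(-1)^q\int_{\Delta_q\times z}(\gamma\cdot\phi(x))^*\lambda_i .
\]
Deform $\phi(x)\colon\Delta_q\to G$ smoothly to the constant map $e$. On
$\partial\Delta_q\times L$ the resulting homotopy does not depend on the point
of $L$. As $z$ is reduced, it contributes no boundary term to Stokes' formula,
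and so the integral is unchanged. It therefore equals
$\int_{\Delta_q\times z}\gamma^*\lambda_i$, which is the period of $\lambda_i$
on $\alpha$, viewed in $\pi_{m+q}G$. Now \eqref{classical} completes the
proof; for $m=q=0$ both groups are trivial.
\end{proof}

\section{Cohomology}

We use the Leray--Hirsch theorem in the following form. Let $F\to E\to B$ be
a fibration of path connected spaces. If finitely many classes $u_j$ of
positive degree on $E$ restrict to free generators of $H^*(F)$, then the
algebra $H^*(E)$ is the tensor product of $H^*(B)$ with the free algebra on
the $u_j$. No hypothesis on $\pi_1B$ is involved.

\begin{lemma}\label{free}
Let $Z$ be a path connected space, and let $u_1,\dots,u_m\in H^*(Z)$ be
homogeneous classes of positive degree. Suppose that, for each $n\ge1$,
evaluation of the $s_n$ classes of degree $n$ is a lattice map
$\pi_nZ\to\R^{s_n}$. Then the $u_j$ freely generate $H^*(Z)$.
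\end{lemma}

\begin{proof}
We may take $Z$ to be a CW-complex. Let $Z\to P_n$ be its Postnikov sections,
with $P_0$ a point. Since $H^j(P_n)=H^j(Z)$ for $j\le n$, it suffices to show
that the $u_j$ of degree at most $n$ freely generate $H^*(P_n)$. The fibre of
$P_n\to P_{n-1}$ is $K(\pi_nZ,n)$, and $\pi_nZ$ maps onto a lattice
$\Z^{s_n}$ with finite kernel. Eilenberg--Mac\,Lane spaces of finite groups
are acyclic over $\R$, and $H^*(K(\Z,n))$ is free on one class of degree $n$
\cite{Se}. So the cohomology of the fibre is free on any basis of
$\Hom(\pi_nZ,\R)$. The $u_j$ of degree $n$ restrict to such a basis. The
Leray--Hirsch theorem and induction on $n$ give the result.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.1]{H2}}]\label{main}
Let $G$ be a compact connected Lie group and $Y$ a finite CW-complex with one
vertex and Kan group $K$. Let $c_1,\dots,c_b$ be any homogeneous cycles of
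$C(K)$ representing a basis of $\widetilde H_*(Y)$. For every component $Z$ of
$|\Hom(K,G)|$, the algebra $H_G^*(Z)$ is freely generated by
$Q_1,\dots,Q_\ell$ and the classes of the forms
\[
\omega_i(c_j)=I\langle\Omega_{Q_i},c_j\rangle,\qquad |c_j|<2r_i .
\]
The corresponding classes freely generate the equivariant cohomology of every
component of $\Map^o(Y,BG)$.
\end{theorem}

\begin{proof}
The forms are equivariantly closed by \eqref{stokes}. By \eqref{HV}, the
periods of those of degree $n$ are the coordinates of the period map
$\pi_nZ\to H_nV$. Proposition \ref{periods} and Lemma \ref{free} show that
their ordinary parts freely generate $H^*(Z)$. The connected group $G$
preserves $Z$, and the Leray--Hirsch theorem for $Z\to EG\times_GZ\to BG$
gives the first assertion. The second follows from Proposition \ref{maps},
since a $G$-map which is a weak equivalence induces a bijection on components
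and an isomorphism on their equivariant cohomology.
\end{proof}

\noindent{\sc Illustration.}
Attach a disc to a circle by a map of degree $k\neq0$. Then $X$ is the
homotopy fibre of the $k$-th power map of $G$, and \eqref{fib} has base $G$
and fibre $\Omega G$, which need not be connected. An induction on cohomology
would have to cancel all classes of positive degree in the base and the fibre
against each other. Here we only note that $H_*V=0$. So the homotopy groups of
each component $Z$ are finite, and $H_G^*(Z)=H^*(BG)$.

\smallskip\noindent{\sc Remark.}
The finiteness of $Y$, assumed from the outset in \cite{H1}, cannot be
dropped, even if there is only one cell in each dimension. For
$Y=\bigvee_{n\ge1}S^n$ and $G=SU(2)$ we have $\pi_1Z=\prod_n\pi_nS^3$. This
group contains $\prod_p\Z/p$, the product over all primes \cite{Se}. Hence
$H^1(Z)$ has infinite dimension, whereas only one of the forms has degree one.

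\section{De Rham cohomology}

The cohomology in \cite{H2} may also be read as that of the Cartan complex
$(\R[\g]\otimes\Omega^*(Z))^G$, where $\Omega^*(Z)$ consists of all forms
defined on plots. We include this reading for completeness.

\begin{proposition}
The elements listed in Theorem \ref{main} freely generate the cohomology of
the Cartan complex of $Z$.
\end{proposition}

\begin{proof}
The smooth points of the set $U$ in Lemma \ref{smooth} form an open subset of
the nuclear Fr\'echet space $\prod_xC^\infty(\Delta_{|x|},\R^N)$. Such a set
has smooth partitions of unity \cite[16.10]{KM}, and linear contraction proves
the Poincar\'e lemma on its convex open subsets. The \v Cech proof of de
Rham's theorem therefore applies, with a cover by convex sets. Its conclusion
passes to retracts, so integration identifies the cohomology of $\Omega^*(Z)$
with $H^*(Z)$.

Now map the free algebra on the listed elements, with zero differential, to
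the Cartan complex. Filter the former by the degree contributed by the $Q_i$,
and the latter by polynomial degree on $\g$. Both filtrations are finite in
each total degree. Averaging over the compact connected group $G$ shows that
the graded complex associated with the Cartan complex has cohomology
$\R[\g]^G\otimes H^*(Z)$. The ordinary parts of the forms freely generate
$H^*(Z)$, so our map is a cohomology isomorphism on the associated graded
complexes. Hence it is one itself.
\end{proof}

\end{document}
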